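\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\Sub}{\mathit{Sub}}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\lfp}{\mathrm{lfp}}
\newcommand{\gfp}{\mathrm{gfp}}

\begin{document}

\title[Game semantics of the probabilistic $\mu$-calculus]{A Short Proof of the Equivalence of Game and Denotational Semantics for the Probabilistic $\mu$-Calculus}
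\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A formula of the probabilistic modal $\mu$-calculus can be evaluated by computing nested fixed points, or by playing a two-player stochastic parity game. Mio proved in 2012 that the two results agree on all probabilistic labeled transition systems, whatever their size. We give a short and self-contained proof of this theorem. Following an idea of Martin, we replace the stochastic game by a game without chance, in which one player has a budget and spreads it over the outcomes of each random move. An induction on formulas, with no measure theory and no error terms, shows that any budget above the denotational value is enough to win. One application of Fatou's lemma then bounds the value of the stochastic game, and duality gives the opposite bound.
\end{abstract}

\maketitle

\section{Introduction}

The modal $\mu$-calculus L$\mu$ \cite{Kozen} adds least and greatest fixed points to modal logic. Its formulas have a denotational semantics and a semantics in terms of parity games, and the agreement of the two \cite{EJ,Stirling} is a basic tool in the study of the logic.

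The probabilistic modal $\mu$-calculus pL$\mu$ \cite{MM97,HK,AM} has the same syntax. Its models are probabilistic labeled transition systems (PLTS's) \cite{Segala}, in which a transition leads to a probability distribution over states, and a formula denotes a function from states to $[0,1]$. The corresponding games have a third participant, Nature, who samples the distributions. McIver and Morgan \cite{MM07} proved that on finite models the value of the game is the denotation of the formula. Their argument uses optimal memoryless strategies, which infinite games need not have.

Mio \cite{Mio} extended the equivalence to arbitrary models by adapting the unfolding method of \cite{FGK}. He later applied the same method, on countable models, to a richer logic \cite{MioProduct}. The proof in \cite{Mio} is an induction on formulas that carries the values of the stochastic games through every case. It first establishes one-step equations for the lower and upper values. At a fixed-point formula it uses that these values are fixed points of the operator defined by the body. It then joins infinitely many $\epsilon/2^k$-optimal strategies, and bounds the payoff of the result by a second induction, on the number of unfoldings, which decomposes the Markov chain and its integrals.

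In this paper we prove the same theorem without any of these steps, by taking probability out of the induction. We give Player~2 a \emph{budget} $c>0$. At a random move she allots a budget to each outcome, with average $c$, and her opponent picks the outcome. She wins if the budget eventually stays strictly above the payoff. The theorem follows by duality from two facts.
\begin{enumerate}[(1)]
\item If Player~2 can win with budget $c$, then the upper value of the stochastic game is at most $c$. This is Fatou's lemma (Proposition~\ref{prop:sound}).
\item Player~2 can win with any budget greater than the denotation of the formula (Lemma~\ref{lem:main}). Winning means winning every play, so strategies can be joined infinitely often at no cost.
\end{enumerate}

The ingredients have well-known sources. The budget game is a variant of the auxiliary game in Martin's proof of Blackwell determinacy \cite{Martin}; see also \cite{MS,CP}. Fact~(1) is the easy martingale direction of that method, and is also basic to the game-theoretic probability of Ville, Shafer and Vovk \cite{SV}. Martin obtains winning strategies from Borel determinacy, which we do not use. The induction for fact~(2) follows the classical pattern for L$\mu$, and shares with \cite{Mio} the idea of restarting a strategy at each unfolding. Its closest relative is the fixpoint game of Baldan, K\"onig, Mika-Michalski and Padoan \cite{BKMP}. That game, also without chance, characterizes nested fixed points in continuous lattices and is analyzed by ordinal approximants; its way-below relation corresponds to our strict inequalities. Our contribution is to combine these ideas into a direct proof of Mio's theorem, which we have not seen done elsewhere. The only results we assume are the Knaster--Tarski theorem and elementary measure theory.

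Sections~\ref{sec:background} and~\ref{sec:logic} fix the notation and recall the logic. Section~\ref{sec:games} recalls stochastic games, defines the budget game and proves fact~(1). Section~\ref{sec:semantics} gives the game semantics and states the theorem. Section~\ref{sec:proof} proves fact~(2) and deduces the theorem. Apart from the budget game, all definitions are those of \cite{Mio}.

\section{Background definitions and notation}\label{sec:background}

We write $\mathcal{D}(A)$ for the set of functions $d\colon A\to[0,1]$ with $\sum_{x\in A}d(x)=1$. The support $\supp(d)=\{x\mid d(x)>0\}$ of such a distribution is countable.

\begin{definition}[PLTS]
Let $L$ be a countable set of labels. A \emph{PLTS} $\pair{P,\{\step{a}\}_{a\in L}}$ consists of a set $P$ and a relation ${\step{a}}\subseteq P\times\mathcal{D}(P)$ for each $a\in L$. Neither the size of $P$ nor the number of transitions from a state is restricted.
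\end{definition}

The set $[0,1]^P$ is a complete lattice under the pointwise order. Suprema and infima are taken in $[0,1]$, so $\sup\emptyset=0$ and $\inf\emptyset=1$.

\begin{theorem}[Knaster--Tarski \cite{Tarski}]\label{thm:KT}
A monotone map $T$ from a complete lattice to itself has a least fixed point $\lfp(T)$ and a greatest fixed point $\gfp(T)$. If $w\le T(w)$, then $w\le\gfp(T)$.
\end{theorem}

We also use Fatou's lemma: if $C_0,C_1,\dots$ are non-negative measurable functions on a measure space, then $\int\liminf_n C_n\le\liminf_n\int C_n$.

\section{The probabilistic modal $\mu$-calculus}\label{sec:logic}

Formulas are generated from a countable set of variables by
\[
F,H ::= X \mid F\vee H\mid F\wedge H\mid \pair{a}H\mid [a]H\mid \mu X.H\mid \nu X.H .
\]
The set of subformulas of $F$, including $F$ itself, is $\Sub(F)$. As in \cite{Mio}, formulas are taken in \emph{normal form}: distinct binders bind distinct variables, and no variable is both free and bound. Subformulas inherit this property. A bound variable $X$ \emph{subsumes} another bound variable $Y$ if the binder of $Y$ lies in the scope of the binder of $X$.

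An \emph{interpretation} $\rho$ assigns an element of $[0,1]^P$ to each variable, and $\rho[f/X]$ is $\rho$ with its value at $X$ changed to $f$.

\begin{definition}[Denotational semantics]
The function $\sem{F}_\rho\in[0,1]^P$ is given by $\sem{X}_\rho=\rho(X)$ and
\begin{align*}
\sem{H_1\vee H_2}_\rho&=\max\{\sem{H_1}_\rho,\sem{H_2}_\rho\}, &
\sem{H_1\wedge H_2}_\rho&=\min\{\sem{H_1}_\rho,\sem{H_2}_\rho\},\\
\sem{\pair{a}H}_\rho(p)&=\sup\{\sem{H}_\rho(d)\mid p\step{a}d\}, &
\sem{[a]H}_\rho(p)&=\inf\{\sem{H}_\rho(d)\mid p\step{a}d\},\\
\sem{\mu X.H}_\rho&=\lfp\big(f\mapsto\sem{H}_{\rho[f/X]}\big), &
\sem{\nu X.H}_\rho&=\gfp\big(f\mapsto\sem{H}_{\rho[f/X]}\big),
\end{align*}
where $\sem{H}_\rho(d)$ abbreviates $\sum_q d(q)\,\sem{H}_\rho(q)$. Each clause preserves monotonicity in $\rho$, so the fixed points exist.
\end{definition}

\section{Two-player stochastic parity games}\label{sec:games}

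An \emph{arena} consists of a directed graph $(S,E)$, a partition of $S$ into the states $S_1$, $S_2$ and $S_N$ of Player~1, Player~2 and Nature, and a map $\pi\colon S_N\to\mathcal{D}(S)$. The set of successors of $s$ is written $E(s)$, and we require $E(s)=\supp(\pi(s))$ for $s\in S_N$. A state without successors is \emph{terminal}. A path is \emph{completed} if it is infinite or ends in a terminal state. For a finite path $u$, let $O_u$ be the set of completed paths extending $u$. These sets generate a topology on the completed paths.

\begin{definition}[Stochastic game]
A \emph{stochastic game} $\G$ is an arena with a Borel \emph{payoff} function $\Phi$ from completed paths to $[0,1]$. It is a \emph{parity game} if $\Phi$ arises as follows from a \emph{reward} in $[0,1]$ for each terminal state and a \emph{priority} assignment $S\to\mathbb{N}$ with finite range. A finite completed path pays the reward of its last state. An infinite path pays $1$ if the largest priority that occurs infinitely often on it is even, and $0$ otherwise.
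\end{definition}

A \emph{strategy} $\sigma_i$ for Player~$i$ selects a successor after every finite path that ends in a non-terminal state of $S_i$. The finite paths from $s$ that obey $\sigma_1$ and $\sigma_2$ form a countable tree, the \emph{Markov chain} $M=M^s_{\sigma_1,\sigma_2}$. Its \emph{branches} are the completed paths whose finite prefixes all lie in $M$. The probability measure $\Prob_M$ is concentrated on the branches. For $u\in M$, it gives $O_u$ the product of the probabilities of Nature's moves along $u$.

\begin{definition}[Values]
Let $\Exp(M)=\int\Phi\,d\Prob_M$. The \emph{lower} and \emph{upper values} of $\G$ at $s$ are
\[
\Val_\downarrow(\G)(s)=\sup_{\sigma_1}\inf_{\sigma_2}\Exp(M^s_{\sigma_1,\sigma_2}),\qquad
\Val_\uparrow(\G)(s)=\inf_{\sigma_2}\sup_{\sigma_1}\Exp(M^s_{\sigma_1,\sigma_2}).
\]
\end{definition}

The lower value never exceeds the upper value. We shall bound the upper value by means of the following game, in which Nature takes no part.

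\begin{definition}[Budget game]\label{def:budget}
The \emph{positions} of the budget game $\B(\G)$ are the pairs $(s,c)$ of a state $s$ of $\G$ and a real number $c>0$, the \emph{budget}. The play stops if $s$ is terminal. Otherwise it continues as follows.
\begin{enumerate}[(1)]
\item If $s\in S_i$ with $i\in\{1,2\}$, Player~$i$ chooses $t\in E(s)$. The next position is $(t,c)$.
\item If $s\in S_N$, Player~2 chooses a \emph{split}, that is, a function $g\colon E(s)\to(0,\infty)$ with $\sum_t\pi(s)(t)\,g(t)=c$. Then Player~1 chooses $t\in E(s)$. The next position is $(t,g(t))$.
\end{enumerate}
The states visited by a play form a completed path $\vec s$ of $\G$. Let $c_n$ be the budget after $n$ moves, or the final budget if the play has stopped earlier. Player~2 wins the play if
\[
\Phi(\vec s)<c_n\quad\text{for all sufficiently large }n .
\]
A position is \emph{winning} if Player~2 has a strategy, which may depend on the whole history, that wins every play from that position.
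\end{definition}

Two properties are immediate.
\begin{enumerate}[(B1)]
\item Every position with budget greater than $1$ is winning, since Player~2 can keep the budget constant.
\item If $\G$ is a parity game, deleting finitely many initial moves from a play does not change its winner. So Player~2 can win any play that has reached a winning position, by switching strategy there.
\end{enumerate}

\begin{proposition}\label{prop:sound}
If $(s,c)$ is winning in $\B(\G)$, then $\Val_\uparrow(\G)(s)\le c$.
\end{proposition}

\begin{proof}
Fix a winning strategy $\tau$ from $(s,c)$. Call a finite path $u$ \emph{tracked} if it is the sequence of states of a partial play from $(s,c)$ that follows $\tau$. This partial play is unique, because $\tau$ chooses all the splits. Let $C(u)$ be its last budget. Let $\sigma_2$ choose as $\tau$ does after tracked paths, and arbitrarily after other paths.

Take any $\sigma_1$ and put $M=M^s_{\sigma_1,\sigma_2}$. By induction on length, every $u\in M$ is tracked. Thus each branch of $M$ comes from a unique play that follows $\tau$. Let $C_n$ send a branch to the budget $c_n$ of this play. It depends only on the first $n$ moves, so it is measurable. Since $\tau$ is winning, $\Phi\le\liminf_n C_n$ on all branches.

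The functions $C_{n+1}$ and $C_n$ can differ only on sets $O_u$ where $u\in M$ has $n$ moves and ends in a state $s'\in S_N$. These sets are disjoint and countably many. For each of them, the definition of a split gives
\[
\int_{O_u}C_{n+1}\,d\Prob_M=\Prob_M(O_u)\sum_{t\in E(s')}\pi(s')(t)\,C(u.t)=\Prob_M(O_u)\,C(u)=\int_{O_u}C_n\,d\Prob_M .
\]
Hence $\int C_n\,d\Prob_M=c$ for all $n$. By Fatou's lemma, $\Exp(M)\le\int\liminf_n C_n\,d\Prob_M\le c$.
\end{proof}

\section{Stochastic parity games for pL$\mu$}\label{sec:semantics}

Fix a PLTS, a formula $F$ and an interpretation $\rho$. The states of the parity game $\G^F_\rho$ are the pairs $\pair{p,K}$ and $\pair{d,K}$ with $p\in P$, $d\in\mathcal{D}(P)$ and $K\in\Sub(F)$. The moves are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
State & Owner & Successors\\ \hline
$\pair{p,H_1\vee H_2}$ / $\pair{p,H_1\wedge H_2}$ & Player 1 / 2 & $\pair{p,H_1}$ and $\pair{p,H_2}$\\
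$\pair{p,\pair{a}H}$ / $\pair{p,[a]H}$ & Player 1 / 2 & all $\pair{d,H}$ with $p\step{a}d$\\
$\pair{p,\mu X.H}$ / $\pair{p,\nu X.H}$ & Player 1 / 2 & $\pair{p,H}$\\
$\pair{p,X}$, $X$ bound by $\mu X.H$ / $\nu X.H$ & Player 1 / 2 & $\pair{p,H}$\\
$\pair{p,X}$, $X$ free in $F$ & Player 1 & none\\
$\pair{d,H}$ & Nature & $\pair{q,H}$, with probability $d(q)>0$
\end{tabular}
\end{center}
We call the states $\pair{p,X}$ with $p\in P$ the \emph{$X$-states}. If $X$ is free, $\pair{p,X}$ has reward $\rho(X)(p)$. If $p$ has no $a$-transition, $\pair{p,\pair{a}H}$ has reward $0$ and $\pair{p,[a]H}$ has reward $1$.

If $X$ is bound, the $X$-states have positive priorities, odd when the binder is $\mu$ and even when it is $\nu$. These exceed the priorities of the $Y$-states whenever $X$ subsumes $Y$. The remaining states have priority $0$. All statements about $\G^F_\rho$ below are made for every priority assignment that obeys these rules.

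\begin{theorem}[Mio \cite{Mio}]\label{thm:main}
For every PLTS, formula $F$, interpretation $\rho$ and state $p\in P$,
\[
\sem{F}_\rho(p)=\Val_\downarrow(\G^F_\rho)(\pair{p,F})=\Val_\uparrow(\G^F_\rho)(\pair{p,F}).
\]
In particular, the game is determined at $\pair{p,F}$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{lemma}\label{lem:main}
If $c>\sem{F}_\rho(p)$, then $(\pair{p,F},c)$ is winning in $\B(\G^F_\rho)$.
\end{lemma}

\begin{proof}
We use induction on $F$, for all $\rho$, $p$ and $c$ at once. Suppose that $F$ is not a fixed-point formula and that $H$ is an immediate subformula of $F$. Then the states with formula in $\Sub(H)$ form a copy of $\G^H_\rho$ that no move leaves. By the induction hypothesis and (B2), it is then enough for Player~2 to reach a position $(\pair{q,H},c')$ with $c'>\sem{H}_\rho(q)$.

\smallskip\noindent\textbf{Base case $F=X$.}
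The play stops at once, with payoff $\rho(X)(p)<c$.

\smallskip\noindent\textbf{Inductive cases $F=H_1\vee H_2$ and $F=H_1\wedge H_2$.}
For $\vee$, we have $c>\sem{H_i}_\rho(p)$ whichever $i$ Player~1 chooses. For $\wedge$, this holds for some $i$, and Player~2 chooses it.

\smallskip\noindent\textbf{Inductive cases $F=\pair{a}H$ and $F=[a]H$.}
If $p$ has no $a$-transition, the play stops with payoff $\sem{F}_\rho(p)<c$. Otherwise it moves to some $(\pair{d,H},c)$, and Player~2 can ensure that $\delta=c-\sem{H}_\rho(d)$ is positive. Indeed, for $\pair{a}$ every available $d$ has this property, and for $[a]$ she chooses one that does. She then plays the split
\[
g(\pair{q,H})=\sem{H}_\rho(q)+\delta ,
\]
which is positive and has average $c$. Whichever $q$ Player~1 picks, the new budget exceeds $\sem{H}_\rho(q)$.

\smallskip\noindent\textbf{Inductive cases $F=\mu X.H$ and $F=\nu X.H$.}
Put $T(f)=\sem{H}_{\rho[f/X]}$. The only move from $\pair{q,F}$ or $\pair{q,X}$ leads to $\pair{q,H}$ and keeps the budget. So we must show that $(\pair{p,H},c)$ is winning.

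For any $f\in[0,1]^P$, we obtain $\G^H_{\rho[f/X]}$ from $\G^F_\rho$ by deleting the states with formula $F$, which no move enters, and making each $X$-state $\pair{r,X}$ terminal with reward $f(r)$. (The owner and priority of a terminal state are immaterial.) The induction hypothesis for $H$ therefore says the following about $\B(\G^F_\rho)$.

\begin{enumerate}
\item[$(*)$] If $b>T(f)(q)$, then Player~2 has a strategy from $(\pair{q,H},b)$ under which every play either avoids the $X$-states and is won by her, or first meets an $X$-state in a position $(\pair{r,X},b')$ with $b'>f(r)$.
\end{enumerate}

\emph{Let $F=\mu X.H$.} Take $f=\lfp(T)=\sem{F}_\rho$. Since $c>f(p)=T(f)(p)$, Player~2 can start with the strategy from $(*)$. Whenever the play meets an $X$-state, the next position $(\pair{r,H},b')$ satisfies $b'>f(r)=T(f)(r)$, so she can start again with $(*)$. If she restarts finitely often, she wins the last part of the play, and hence the whole play by (B2). If she restarts infinitely often, the play meets $X$-states infinitely often. Their priorities are odd and exceed all others, because $X$ subsumes every other bound variable. So the payoff is $0$, and she wins because budgets are positive.

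\smallskip
\emph{Let $F=\nu X.H$.} Define
\[
w(q)=\sup\{\,b>0\mid (\pair{q,H},b)\text{ is not winning in }\B(\G^F_\rho)\,\}.
\]
By (B1), $w\in[0,1]^P$. By definition, $(\pair{q,H},b)$ is winning whenever $b>w(q)$. Now let $b>T(w)(q)$, and let Player~2 play from $(\pair{q,H},b)$ according to $(*)$ with $f=w$. Either she wins without meeting an $X$-state, or the play arrives at a position $(\pair{r,H},b')$ with $b'>w(r)$, which is winning. By (B2), $(\pair{q,H},b)$ is winning. As this holds for all $q$ and all $b>T(w)(q)$, we have $w\le T(w)$. Theorem~\ref{thm:KT} gives $w\le\gfp(T)=\sem{F}_\rho$. Hence $c>w(p)$, and $(\pair{p,H},c)$ is winning.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:main} and Proposition~\ref{prop:sound} give, for all $F$, $\rho$ and $p$,
\begin{equation}\label{eq:upper}
\Val_\uparrow(\G^F_\rho)(\pair{p,F})\le\sem{F}_\rho(p).
\end{equation}
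Let $\bar F$ be obtained from $F$ by exchanging $\vee$ with $\wedge$, $\pair{a}$ with $[a]$, and $\mu$ with $\nu$. Let $\bar\rho(X)=1-\rho(X)$ for all $X$. The map $f\mapsto 1-f$ commutes with averages and is an order-reversing involution, so it exchanges suprema with infima and least with greatest fixed points. By induction on $F$, it follows that $\sem{\bar F}_{\bar\rho}=1-\sem{F}_\rho$.

The game $\G^{\bar F}_{\bar\rho}$ has the same graph and probabilities as $\G^F_\rho$, with the two players exchanged at non-terminal states and each reward $x$ replaced by $1-x$. We choose its priorities by adding $1$ to each positive priority of $\G^F_\rho$. Every infinite path meets positive priorities infinitely often: Nature never moves twice in a row, and a player's move shortens the formula unless it is made at a bound variable. So on every completed path the payoffs of the two games sum to $1$. Applying \eqref{eq:upper} to $\bar F$ and $\bar\rho$, we get
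\[
\Val_\downarrow(\G^F_\rho)(\pair{p,F})
=1-\Val_\uparrow(\G^{\bar F}_{\bar\rho})(\pair{p,\bar F})
\ge 1-\sem{\bar F}_{\bar\rho}(p)=\sem{F}_\rho(p).
\]
Together with \eqref{eq:upper} and $\Val_\downarrow\le\Val_\uparrow$, this proves the theorem.
\end{proof}

\begin{remark}
Player~2 has to win even the plays that have probability zero in the stochastic game. For example, let the only transition be $p\step{a}d$ with $d(p)=d(q)=\frac12$, and let $F=\nu X.\pair{a}X$, so that $\sem{F}_\rho(p)=0$. The path that stays at $p$ forever pays $1$. Player~2 nevertheless wins with any positive budget, by always splitting the current budget $b$ into $\frac32 b$ for $p$ and $\frac12 b$ for $q$. A play that reaches $q$ pays $0$, and along the remaining play the budget tends to infinity.
\end{remark}

\section{Conclusions and future work}

We have proved the equivalence of the two semantics of pL$\mu$ on arbitrary PLTS's from the Knaster--Tarski theorem and Fatou's lemma. The strict inequality in Definition~\ref{def:budget} is what removes the error terms. It is inherited by every outcome of a random move, and at each unfolding it is exactly the hypothesis needed to start again. A natural next question is whether budgets can also simplify the analysis of the tree games that interpret pL$\mu$ with independent product \cite{MioProduct}.

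\end{document}
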